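\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Einp}{\E_{\mathrm{inp}}}
\newcommand{\Ecln}{\E_{\mathrm{cln}}}
\newcommand{\Eref}{\E_{\mathrm{ref}}}
\newcommand{\Sinp}{\bar S_{\mathrm{inp}}}
\newcommand{\Scln}{S_{\mathrm{cln}}}
\newcommand{\Sref}{S_{\mathrm{ref}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\VC}{\operatorname{VCdim}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

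\title{Optimal Robust Learning from Stationary Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klivans, Stavropoulos, Tikhonov, and Vasilyan \cite{KSTV26} recently showed that the optimal error $\eta+\varepsilon$ can be reached efficiently when an $\eta$-fraction of the training data is adversarial. Their learners use either an oracle for empirical risk minimization (ERM), or low-degree polynomial approximators under a hypercontractive distribution. The proofs rely on regret bounds from online optimization and, for polynomials, on an iterative filter that is rerun in every round.

We give shorter proofs of both theorems. We write down an explicit potential for which every approximate stationary point yields error $\eta+\varepsilon$, and we find such a point by greedy ascent. Neither online learning nor iterative filtering is needed. The argument also gives more: the number of ERM calls drops from $O(\varepsilon^{-4})$ to $O(\varepsilon^{-3})$, and the polynomial theorem holds without hypercontractivity.
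\end{abstract}

\section{Introduction}

A basic question in supervised learning is how much accuracy is lost when an adversary rewrites part of the training set. We study it for Boolean concepts, in a model going back to \cite{BEK02} that lets the adversary change points as well as labels.

\begin{definition}[Learning under bounded contamination]\label{def:model}
Let $\D$ be a distribution on $X$, and let $c^\star$ be an unknown member of a class $\C\subseteq\{\pm1\}^X$. A sample $\Scln$ is drawn i.i.d.\ from $\D$ and labeled by $c^\star$. After inspecting it, an adversary exchanges at most an $\eta$-fraction of the examples for arbitrary elements of $X\times\{\pm1\}$. The learner is given the resulting sample $\Sinp$ and an independent unlabeled i.i.d.\ sample $\Sref$ from $\D$. It returns a function $h:X\to[-1,1]$, read as the randomized classifier that answers $+1$ with probability $(1+h(x))/2$. The error of this classifier is
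\[
\err(h):=\tfrac12\,\E_{x\sim\D}\bigl[1-c^\star(x)h(x)\bigr].
\]
\end{definition}

In general, no learner has error below $\eta$, and no deterministic hypothesis has error below $2\eta$ \cite{BEK02}. Blanc \cite{Blanc26} proved that $\eta+\varepsilon$ is attainable, and \cite{KSTV26} attained it efficiently by averaging the hypotheses of an online learner that faces a changing objective. This raises the question we answer here: \emph{can one reach the optimal error just by climbing a fixed objective until progress stops?}

\subsection{Our Results}

We reprove the two main learning guarantees of \cite{KSTV26} with new algorithms. The only outside tools are textbook concentration and uniform convergence bounds, and linear programming.

\paragraph{Learning via an ERM oracle} The first theorem implies the guarantee of \cite[Theorems~1.3 and~3.9]{KSTV26}.

\begin{theorem}[See Theorem~\ref{thm:erm} for the full version]
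Every class $\C$ of finite VC dimension can be learned under $\eta$-bounded contamination to error $\eta+\varepsilon$, with probability $1-\delta$, in polynomial time with $O(\varepsilon^{-3})$ ERM calls and $O(\VC(\C)/\varepsilon^4+\log(2/\delta)/\varepsilon^2)$ samples.
\end{theorem}

For comparison, \cite{KSTV26} uses $O(\varepsilon^{-4})$ calls and $O((\VC(\C)\log(2/\varepsilon)+\log(1/\delta))/\varepsilon^4)$ samples.

\paragraph{Learning via polynomial approximation} The second theorem needs no oracle. It implies the guarantees of \cite[Theorems~1.4, 4.7, and~4.14]{KSTV26}.

\begin{theorem}[See Theorem~\ref{thm:poly} for the full version]
Let $\D$ be any distribution on $\R^d$ under which each concept in $\C$ is within ${\cal L}_2$ distance $\varepsilon/300$ of a polynomial of degree at most $\ell$. Then $\C$ can be learned under $\eta$-bounded contamination to error $\eta+\varepsilon$, with probability $1-\delta$, from $O((d+1)^{2\ell}\log(2/\delta)/\varepsilon^3)$ samples and in time polynomial in this number.
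\end{theorem}

The earlier theorems also assume that $\D$ is hypercontractive. Here $\D$ is restricted only through the existence of the approximators. We do not revisit the further reductions by which \cite{KSTV26} treats ${\cal L}_1$ approximation and noise sensitivity.

\subsection{Technical Overview}

\subsubsection{A test function that is also a derivative}
Let $u$ be a convex combination of concepts, and put
\[
r:=\frac{c^\star-u}{1+|u|}.
\]
This function is bounded by $1$ in absolute value, so the adversary can change the sample mean of $yr(x)$ by at most $2\eta$. It also equals $c^\star$ wherever $\sign(u)$ is wrong. Up to sampling error, therefore,
\[
\E_{(x,y)\sim\Sinp}[yr]-\E_{x\sim\Sref}[\sign(u)r]
\;\ge\;\E_\D[(c^\star-\sign(u))r]-2\eta
\;=\;2\bigl(\err(\sign(u))-\eta\bigr).
\]
Formally, the left side is the derivative, in the direction $c^\star-u$, of
\[
\E_{(x,y)\sim\Sinp}\bigl[y\sign(u)\ln(1+|u|)\bigr]-\E_{x\sim\Sref}\bigl[\ln(1+|u|)\bigr].
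\]
This potential is bounded and depends only on the data. As long as the error exceeds $\eta+\varepsilon$, some concept gives a direction of ascent, and ERM finds such a concept. To make this a proof, we smooth the potential at $u=0$ by replacing $\sign$ with a steep ramp. The ramp is what makes the hypothesis randomized.

\subsubsection{From concepts to polynomials}
A polynomial $q$ that approximates $c^\star$ under $\D$ may be huge at corrupted points. However, the ratio $q/s^\star$, where $s^\star=(1+q^2)/2$, is bounded by $1$ everywhere and still approximates $c^\star$. We therefore write $u=m/s$ and optimize over pairs of polynomials with $|m|\le s$, which is a linear constraint.

When $(m,s)$ moves toward $(q,s^\star)$, each term $yr$ of the derivative is multiplied by $\lambda=s^\star/s$, which may again be huge. Adding $\ln s$ to the potential turns this term into
\[
\lambda yr+(\lambda-1)=\lambda(1+yr)-1\ge-1.
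\]
A corrupted example thus does no more harm than in the Boolean case, whatever the value of $q$ there. This inequality takes the place of iterative filtering.

\subsection{Related Work}

\paragraph{Learning with Contamination} The closest works are \cite{Blanc26} and \cite{KSTV26}. The weight $1/(1+|u|)$ is due to Blanc: $-c^\star r$ is the detection function in his corruption certificate, which \cite{KSTV26} also uses. After rescaling, our test agrees with his on examples whose label matches the candidate concept, and is weaker on the others. What we add is that the weaker test still suffices and is exactly a directional derivative. Our ERM loop has the same form as Blanc's Frank--Wolfe learner for malicious noise, which has error $3\eta/2+\varepsilon$ in the present model.

\paragraph{Nonconvex Optimization} Optimizing a nonconvex margin cost over combinations of classifiers is an established form of boosting \cite{MBBF99}, and Lemma~\ref{lem:stat-erm} is the usual margin bound \cite{KP02}. Lemma~\ref{lem:ascent} is the standard analysis of the Frank--Wolfe method without convexity \cite{LJ16}. In robust mean estimation, it is known that all approximate stationary points of a natural objective are good solutions \cite{CDGS20,ZJS20}.

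\paragraph{Iterative Filtering} Polynomial filters are developed in \cite{DKS18,KSTV25,KSTV26}. They begin by discarding points at which some polynomial is extremely large, and we keep only a version of this first step. The idea of controlling $q$ through the polynomial $q^2-1$ comes from \cite{KSTV25,KSTV26}. Our use of $\ln s$ resembles the first-order condition for log-optimal portfolios \cite[Chapter~16]{CT06}.

\section{Preliminaries}

\paragraph{Notation.} Averages over $\Sinp$, $\Scln$, and $\Sref$ are written $\Einp$, $\Ecln$, and $\Eref$, and we usually omit the argument $x$. We write $t_+=\max(t,0)$, and $C$ denotes a sufficiently large universal constant. Arithmetic has unit cost, and we treat linear programming as a polynomial-time primitive.

Given a parameter $\alpha\in(0,1/4]$, define four functions on $\R$:
\[
\theta(t):=\max\Bigl(-1,\min\Bigl(1,\frac t\alpha\Bigr)\Bigr),\quad
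f(t):=\frac{1-t}{1+|t|},\quad
\psi(t):=\int_0^t\!\frac{dv}{1+|v|},\quad
\rho(t):=\int_0^t\!\frac{\theta(v)\,dv}{1+|v|}.
\]
Both $\theta$ and $f$ are monotone with values in $[-1,1]$. The ramp $\theta$ is odd and $(1/\alpha)$-Lipschitz, and $f$ is $2$-Lipschitz. The derivatives $\psi'$ and $\rho'$ are bounded by $1$ in absolute value, with Lipschitz constants at most $1$ and $1+1/\alpha$, respectively.

Both of our theorems use the next two lemmas.

\begin{lemma}[Margin inequality]\label{lem:margin}
Let $u:X\to\R$ and $t:=c^\star u$. If each of $\Ecln[f(t)]$, $\Eref[f(t)]$, and $\Eref[\theta(t)]$ is within $\Delta$ of the corresponding mean under $\D$, then
\[
\Ecln[f(t)]-\Eref[\theta(t)f(t)]\ge2\,\err(\theta(u))-2\alpha-3\Delta.
\]
\end{lemma}

\begin{proof}
Pointwise, $(1-\theta(t))(1-f(t))\le2\alpha$. Indeed, the second factor vanishes for $t\le0$, the first vanishes for $t\ge\alpha$, and in between they lie in $[0,1]$ and $[0,2t]$. Hence
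\[
\Ecln[f(t)]-\Eref[\theta(t)f(t)]\ge\Eref[(1-\theta(t))f(t)]-2\Delta\ge\E_\D[1-\theta(t)]-2\alpha-3\Delta.
\]
Finally, $\theta(t)=c^\star\theta(u)$ because $\theta$ is odd.
\end{proof}

\begin{lemma}[Greedy ascent]\label{lem:ascent}
Let $\Phi$ be a function on a convex set $K$ with $\sup\Phi-\inf\Phi\le R$, and let $G(z,\tilde z)$ be its derivative at $z$ in the direction $\tilde z-z$. Assume that, for some $L\ge1$,
\[
\Phi(z+\gamma(\tilde z-z))\ge\Phi(z)+\gamma G(z,\tilde z)-L\gamma^2\qquad\text{for all }z,\tilde z\in K,\ \gamma\in[0,1].
\]
Starting anywhere in $K$, repeat the following: find $\tilde z\in K$ that maximizes $G(z,\cdot)$ to within $\alpha$; stop if $G(z,\tilde z)\le\alpha$; otherwise replace $z$ by $z+\frac{\alpha}{2L}(\tilde z-z)$. This process stops after at most $4LR/\alpha^2$ moves, at a point $z$ with $G(z,z^\star)\le2\alpha$ for every $z^\star\in K$.
\end{lemma}

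\begin{proof}
Each move increases $\Phi$ by at least $\alpha^2/(2L)-\alpha^2/(4L)=\alpha^2/(4L)$. When the process stops, $G(z,z^\star)\le G(z,\tilde z)+\alpha\le2\alpha$.
\end{proof}

\section{Robust learning with an ERM oracle}

An \emph{ERM oracle} for $\C$ receives a list of labeled examples $(x_i,y_i)$ and returns a concept $c\in\C$ maximizing $\sum_iy_ic(x_i)$.

\subsection{Robust learning algorithm via greedy ascent}

On the set $\conv(\C)$ of finite convex combinations of concepts, define
\[
\Phi(u):=\Einp[y\psi(u)]-\Eref[\rho(u)].
\]
Its derivative at $u$ in the direction $c-u$ is
\begin{equation}\label{eq:G-erm}
G(u,c)=\Einp[yr]-\Eref[\theta(u)r],\qquad\text{where }r=\frac{c-u}{1+|u|}.
\end{equation}

\begin{algorithm}[H]
\caption{Learning to error $\eta+\varepsilon$ with an ERM oracle.}\label{alg:erm}
\begin{algorithmic}[1]
\State Set $\alpha:=\varepsilon/4$, and let $u$ be any concept in $\C$.
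\Loop
\State With one ERM call, find $c\in\C$ that maximizes $G(u,c)$ to within $\alpha$.
\State If $G(u,c)\le\alpha$, \Return $h:=\theta(u)$. Otherwise set $u\gets u+\frac{\alpha^2}{6}(c-u)$.
\EndLoop
\end{algorithmic}
\end{algorithm}

The resulting classifier compares the weighted vote $u(x)$ with a threshold drawn uniformly from $[-\alpha,\alpha]$. The algorithm does not need to know $\eta$.

\subsection{Convergence bound}

\begin{lemma}[Convergence]\label{lem:conv-erm}
Algorithm~\ref{alg:erm} makes $O(\varepsilon^{-3})$ ERM calls and runs in time $\operatorname{poly}(|\Sinp|,|\Sref|,1/\varepsilon)$. Its final iterate satisfies $G(u,c^\star)\le2\alpha$.
\end{lemma}

\begin{proof}
Members of $\conv(\C)$ take values in $[-1,1]$, so any two differ pointwise by at most $2$. Lemma~\ref{lem:ascent} therefore applies with $R=3$ and $L=3/\alpha\ge\frac12(2+1/\alpha)\cdot2^2$. Since $G(u,\cdot)$ is affine, it is enough to maximize it over $\C$.

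To do so, let $M:=|\Sinp|+|\Sref|$. By Eq.~\eqref{eq:G-erm}, $G(u,c)$ is a constant plus a sum $\sum_{i=1}^Mg_ic(x_i)$ over the sample points, with known coefficients satisfying $\sum_i|g_i|\le2$. Give the oracle $\lfloor2M|g_i|/\alpha\rfloor$ copies of $(x_i,\sign g_i)$ for each $i$. After scaling by $\alpha/(2M)$, its objective is within $\alpha/2$ of $\sum_ig_ic(x_i)$ for every $c$. Its answer is thus optimal to within $\alpha$.
\end{proof}

\subsection{Learning guarantee}

\begin{theorem}[Robust learning with an ERM oracle]\label{thm:erm}
Let $\D$ be any distribution, let $\varepsilon,\delta\in(0,1)$, and suppose that
\[
|\Sinp|\ge C\,\frac{\VC(\C)+\log(2/\delta)}{\varepsilon^2},\qquad
|\Sref|\ge C\left(\frac{\VC(\C)}{\varepsilon^4}+\frac{\log(2/\delta)}{\varepsilon^2}\right).
\]
Under $\eta$-bounded contamination, the output of Algorithm~\ref{alg:erm} satisfies $\err(h)\le\eta+\varepsilon$ with probability at least $1-\delta$. The algorithm takes polynomial time and makes $O(\varepsilon^{-3})$ ERM calls.
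\end{theorem}

The proof uses the following standard estimate, whose derivation is recalled in Appendix~\ref{app:gen}.

\begin{lemma}[Statistical guarantee]\label{lem:stat-erm}
Let $\varphi:\R\to[-1,1]$ be $\Lambda$-Lipschitz, and let $S$ consist of $n$ independent draws from $\D$. With probability at least $1-\delta$,
\[
\sup_{u\in\conv(\C)}\bigl|\E_S[\varphi(c^\star u)]-\E_\D[\varphi(c^\star u)]\bigr|
=O\Bigl(\Lambda\sqrt{\VC(\C)/n}+\sqrt{\log(2/\delta)/n}\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:erm}]
Apply Lemma~\ref{lem:stat-erm} to $f$ on $\Scln$, and to $f$ and $\theta$ on $\Sref$. With probability at least $1-\delta$, the hypothesis of Lemma~\ref{lem:margin} then holds with $\Delta=\alpha$ for all $u\in\conv(\C)$.

Let $u$ be the final iterate, $t:=c^\star u$, and $r:=(c^\star-u)/(1+|u|)$. Then $c^\star r=f(t)$ and $\theta(u)r=\theta(t)f(t)$. Since $|r|\le1$, exchanging an example changes its term $yr$ by at most $2$, so $\Einp[yr]\ge\Ecln[c^\star r]-2\eta$. Lemmas~\ref{lem:conv-erm} and~\ref{lem:margin} now give
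\[
2\alpha\ \ge\ G(u,c^\star)\ \ge\ \Ecln[f(t)]-\Eref[\theta(t)f(t)]-2\eta\ \ge\ 2\,\err(h)-2\eta-5\alpha.
\]
Thus $\err(h)\le\eta+7\alpha/2\le\eta+\varepsilon$. The time and oracle bounds are those of Lemma~\ref{lem:conv-erm}.
\end{proof}

\section{Robust learning with polynomial approximators}

Now let $X\subseteq\R^d$. Let $V$ be the space of polynomials of degree at most $2\ell$, and let $N:=\dim V\le(d+1)^{2\ell}$. Set $\alpha:=\varepsilon/100$. We assume that some polynomial $q$ of degree at most $\ell$, unknown to the learner, satisfies
\begin{equation}\label{eq:approx}
\E_\D|q-c^\star|\le\alpha\qquad\text{and}\qquad\E_\D|q^2-1|\le\alpha.
\end{equation}
This condition is called structured ${\cal L}_1$ approximation in \cite{KSTV26}. It follows from $\E_\D[(q-c^\star)^2]\le(\alpha/3)^2$, by Cauchy--Schwarz and the identity $q^2-1=(q-c^\star)^2+2c^\star(q-c^\star)$.

\subsection{Robust learning algorithm via ratios of polynomials}

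We first describe one run, which uses a reference sample $\Sref$ of size $n$. The final learner averages several runs.

Call $x\in X$ \emph{isolated} if some $p\in V$ has $|p(x)|>\sum_{x'\in\Sref}|p(x')|$, and let $\kappa(x)$ be the indicator of this property. One linear program computes $\kappa(x)$. Let $K$ be the convex set of triples $(m,s,a)\in V\times V\times\R$ such that
\[
s\ge\max(|m|,1/2)\ \text{ at every point of $\Sinp$ and $\Sref$},\qquad\Eref|s-1|\le a\le1.
\]
On $K$, define
\[
\Phi(m,s,a):=\Einp\bigl[(1-\kappa)\bigl(y\psi(m/s)+\ln s\bigr)\bigr]-\Eref[\rho(m/s)]-6a.
\]
For $z=(m,s,a)$ and $\tilde z=(\tilde m,\tilde s,\tilde a)$ in $K$, write $u=m/s$, $\tilde u=\tilde m/\tilde s$, and $\lambda=\tilde s/s$ at the sample points. In the direction $\tilde z-z$, the derivative of $m/s$ is $(\tilde ms-m\tilde s)/s^2=\lambda(\tilde u-u)$, and that of $\ln s$ is $\lambda-1$. Hence, with $r=(\tilde u-u)/(1+|u|)$,
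\begin{equation}\label{eq:G-poly}
G(z,\tilde z)=\Einp\bigl[(1-\kappa)\bigl(\lambda(1+yr)-1\bigr)\bigr]-\Eref[\lambda\theta(u)r]-6(\tilde a-a).
\end{equation}

\begin{algorithm}[H]
\caption{One run of the polynomial learner.}\label{alg:poly}
\begin{algorithmic}[1]
\State Compute $\kappa$ at the points of $\Sinp$.
\State Starting at $(0,1,0)$, run the ascent of Lemma~\ref{lem:ascent} on $\Phi$ with $L:=Cn^2/\alpha$, obtaining $(m,s,a)$.
\State \Return $h:=\theta(u)$, where $u:=m/\max(s,1/2)$.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence bound}

\begin{lemma}[Convergence]\label{lem:conv-poly}
Algorithm~\ref{alg:poly} runs in time $\operatorname{poly}(|\Sinp|,n,N,1/\varepsilon)$. Its final iterate $z$ satisfies $G(z,z^\star)\le2\alpha$ for all $z^\star\in K$.
\end{lemma}

\begin{proof}
Only reference points and non-isolated input points contribute to $\Phi$. At such a point $x$, every member of $K$ satisfies $|m(x)|\le s(x)\le n\,\Eref|s|\le2n$. In particular, we may take $R=O(\log(2n))$.

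On the convex planar region $\{(m,s):s\ge\max(|m|,1/2)\}$, the first and second partial derivatives of $m/s$ and $\ln s$ are bounded by an absolute constant. So $y\psi(m/s)+\ln s$ and $\rho(m/s)$ have $O(1/\alpha)$-Lipschitz gradients there. Their arguments range over a set of diameter $O(n)$, so Lemma~\ref{lem:ascent} applies with $L=Cn^2/\alpha$. Each step maximizes the bounded affine function $G(z,\cdot)$ over $K$, which is a linear program of polynomial size.
\end{proof}

\subsection{Learning guarantee}

\begin{theorem}[Robust learning with polynomial approximators]\label{thm:poly}
Let $\varepsilon,\delta\in(0,1)$, and let $\D$ be any distribution for which Eq.~\eqref{eq:approx} holds. Put $n:=\lceil CN/\varepsilon^2\rceil$ and $k:=\lceil2\ln(2/\delta)/\varepsilon\rceil$, and suppose that $|\Sinp|\ge C(N+\log(2/\delta))/\varepsilon^2$. Run Algorithm~\ref{alg:poly} $k$ times on $\Sinp$, each time with a fresh reference sample of size $n$, and let $\bar h$ be the average of the outputs. This takes polynomial time and, under $\eta$-bounded contamination, gives $\err(\bar h)\le\eta+\varepsilon$ with probability at least $1-\delta$.
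\end{theorem}

In the analysis we compare the final iterate with the pair $(q,s^\star)$. Define
\[
s^\star:=\frac{1+q^2}{2},\qquad u^\star:=\frac q{s^\star},\qquad\zeta:=|u^\star-c^\star|=\frac{(q-c^\star)^2}{1+q^2}.
\]
Everywhere on $X$ we have $s^\star\ge\max(|q|,1/2)$ and $\zeta\le\min(2,2|q-c^\star|)$. In particular, $\E_\D[\zeta]\le2\alpha$. For $m,s\in V$, we extend the earlier notation to all of $X$ by
\begin{equation}\label{eq:extend}
u:=\frac m{\max(s,1/2)},\qquad\lambda:=\frac{s^\star}{\max(s,1/2)},\qquad t:=c^\star u.
\end{equation}
For a sample $S$, let $\Delta(S)$ be the supremum of $|\E_S[g]-\E_\D[g]|$ over all $m,s\in V$ and all $g\in\{f(t),\theta(t),(1-\lambda)_+\}$.

We use three lemmas. The first is a routine VC bound, proved in Appendix~\ref{app:gen}.

\begin{lemma}[Statistical guarantee]\label{lem:stat-poly}
For an i.i.d.\ sample $S$ from $\D$, we have $\E[\Delta(S)]=O(\sqrt{N/|S|})$. Moreover, $\Delta(S)=O(\sqrt{(N+\log(2/\delta))/|S|})$ with probability at least $1-\delta$.
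\end{lemma}

\begin{lemma}[Isolated points are rare]\label{lem:isolated}
Over the draw of $\Sref$ and of an independent $x\sim\D$, the probability that $x$ is isolated is at most $N/(n+1)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that among any $n+1$ points $x_i$, at most $N$ are isolated with respect to the other $n$. Let $I$ index those points, with witnesses $p_i\in V$. The matrix $(p_i(x_j))_{i,j\in I}$ is strictly diagonally dominant, hence invertible. So the $p_i$ are linearly independent, and $|I|\le N$.
\end{proof}

The third lemma bounds the excess error by a quantity that the adversary cannot influence.

\begin{lemma}[Error guarantee]\label{lem:error}
The output of Algorithm~\ref{alg:poly} always satisfies $\err(h)\le\eta+W$, where
\[
W:=2\alpha+3\Delta(\Scln)+3\Delta(\Sref)+\Ecln[\zeta+\kappa]+\Eref[\zeta]+3\,\Eref|q^2-1|.
\]
\end{lemma}

\begin{proof}
Let $a^\star:=\Eref|s^\star-1|=\frac12\Eref|q^2-1|$ and $\Delta:=\Delta(\Scln)+\Delta(\Sref)$. If $a^\star>1$, then $W>1$ and the claim is trivial. Otherwise $z^\star:=(q,s^\star,a^\star)$ lies in $K$. Let $z=(m,s,a)$ be the final iterate, use the notation of Eq.~\eqref{eq:extend}, and set $r:=(u^\star-u)/(1+|u|)$. On all of $X$,
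\[
\lambda>0,\qquad|r|\le1,\qquad|c^\star r-f(t)|\le\zeta.
\]
We bound the terms of $G(z,z^\star)$ in Eq.~\eqref{eq:G-poly} in turn.

\medskip\noindent\textbf{Part 1: Input sample.} Every example contributes $(1-\kappa)(\lambda(1+yr)-1)\ge-1$. An example with $y=c^\star(x)$ contributes at least
\[
b:=f(t)-\zeta-\kappa-2(1-\lambda)_+.
\]
If $\kappa=1$, this holds because $b\le0$. If $\kappa=0$, it holds because the contribution equals $yr+(\lambda-1)(1+yr)$ and $0\le1+yr\le2$. Since $b\le1$ everywhere, each exchanged example costs at most $2$ relative to this bound. The input term is therefore at least $\Ecln[b]-2\eta$.

\medskip\noindent\textbf{Part 2: Reference sample.} Since $\theta(u)r=\theta(t)c^\star r\in[-1,1]$, we have
\[
\lambda\theta(u)r\le\theta(t)f(t)+\zeta+|\lambda-1|.
\]

\noindent\textbf{Part 3: The penalty.} On $\Sref$ we have $s\ge1/2$, so $\Eref|\lambda-1|\le2\,\Eref|s^\star-s|\le2(a+a^\star)$. Also $\Ecln[(1-\lambda)_+]\le\Eref|\lambda-1|+\Delta$. The terms involving $\lambda$ and the penalty thus add up to
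\[
2\,\Ecln[(1-\lambda)_+]+\Eref|\lambda-1|+6(a^\star-a)\le2\Delta+12a^\star.
\]
Combining the three parts with Lemma~\ref{lem:conv-poly} gives
\[
2\alpha\ge G(z,z^\star)\ge\Ecln[f(t)]-\Eref[\theta(t)f(t)]-2\eta-\Ecln[\zeta+\kappa]-\Eref[\zeta]-2\Delta-12a^\star.
\]
By Lemma~\ref{lem:margin}, the first two terms on the right total at least $2\,\err(h)-2\alpha-3\Delta$. Rearranging proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\pi(x)$ be the probability, over one reference sample, that $x$ is isolated. By Lemma~\ref{lem:isolated}, $\E_\D[\pi]\le\alpha$. So $\zeta+\pi$ is a fixed function with values in $[0,3]$ and mean at most $3\alpha$. By Hoeffding's inequality and Lemma~\ref{lem:stat-poly}, with probability at least $1-\delta/2$,
\[
\Ecln[\zeta+\pi]\le4\alpha\qquad\text{and}\qquad\Delta(\Scln)\le\alpha.
\]
Condition on such a clean sample. Let $Z_j$ be the value of $\min(1,W)$ in run $j$. These variables are independent, since each depends only on its own reference sample. By Lemma~\ref{lem:stat-poly} and Eq.~\eqref{eq:approx},
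\[
\E[Z_j]\le2\alpha+3\alpha+3\alpha+4\alpha+2\alpha+3\alpha=17\alpha\le\varepsilon/4.
\]
As $e^w\le1+2w$ on $[0,1]$, we get $\E[e^{Z_j}]\le e^{\varepsilon/2}$. Markov's inequality then gives $\Pr[\sum_jZ_j>k\varepsilon]\le e^{-k\varepsilon/2}\le\delta/2$. The error is affine in the hypothesis and is at most $1$, so Lemma~\ref{lem:error} yields $\err(\bar h)\le\eta+\frac1k\sum_jZ_j$. This is at most $\eta+\varepsilon$ with overall probability at least $1-\delta$. The running time follows from Lemma~\ref{lem:conv-poly}.
\end{proof}

\appendix

\section{Generalization bounds}\label{app:gen}

For a class $\mathcal F$ of functions on $X$, let $\mathfrak R_n(\mathcal F):=\E\sup_{g\in\mathcal F}\frac1n\sum_{i=1}^n\sigma_ig(x_i)$, where the $x_i\sim\D$ and the uniform signs $\sigma_i$ are independent. We make the usual measurability assumptions.

\begin{fact}[See \cite{MRT18} and {\cite[Chapters~4 and~5]{Wai19}}]\label{fact:standard}
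Let $S$ consist of $n$ independent draws from $\D$.
\begin{enumerate}
\item If $\mathcal F$ takes values in $[-1,1]$, then $\sup_{g\in\mathcal F}|\E_S[g]-\E_\D[g]|$ has mean $O(\mathfrak R_n(\mathcal F)+n^{-1/2})$. With probability at least $1-\delta$, it is $O(\mathfrak R_n(\mathcal F)+\sqrt{\log(2/\delta)/n})$.
\item $\mathfrak R_n(\conv(\mathcal F))=\mathfrak R_n(\mathcal F)$, and $\mathfrak R_n(\varphi\circ\mathcal F)\le\Lambda\,\mathfrak R_n(\mathcal F)$ for every $\Lambda$-Lipschitz $\varphi:\R\to\R$.
\item A Boolean class of VC dimension $v$ has $\mathfrak R_n=O(\sqrt{v/n})$.
\item As $g$ ranges over a $v$-dimensional space of functions, the sets $\{g>0\}$ form a class of VC dimension at most $v$. Their pairwise unions and intersections form a class of VC dimension $O(v)$.
\end{enumerate}
\end{fact}

\subsection{Proof of Lemma~\ref{lem:stat-erm}}

\begin{proof}
The functions $c^\star u$ form the convex hull of $\{c^\star c:c\in\C\}$, which has the same VC dimension as $\C$. By items 2 and 3 of Fact~\ref{fact:standard}, the functions $\varphi(c^\star u)$ have $\mathfrak R_n=O(\Lambda\sqrt{\VC(\C)/n})$. Now apply item 1.
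\end{proof}

\subsection{Proof of Lemma~\ref{lem:stat-poly}}

\begin{proof}
Let $\mathcal H$ consist of the unions and intersections of two sets of the form $\{c^\star p+p'>0\}$ with $p,p'\in V$. It contains $\emptyset$ and $X$, and has VC dimension $O(N)$ by item 4 of Fact~\ref{fact:standard}.

We claim that $\{g>w\}\in\mathcal H$ for every $w\in[-1,1]$ and every $g$ in the definition of $\Delta(S)$. Since $f$ and $\theta$ are monotone and continuous, a nontrivial such set for $f(t)$ or $\theta(t)$ has the form $\{\pm(c^\star m-w'\max(s,1/2))>0\}$ with $w'\in\R$. For $(1-\lambda)_+$, the set is $X$ if $w<0$, and is $\{(1-w)\max(s,1/2)-s^\star>0\}$ otherwise. Each of these defining expressions is the maximum or minimum of two functions of the form $c^\star p+p'$, which proves the claim.

Writing $g=-1+\int_{-1}^1\mathbf 1\{g>w\}\,dw$, we obtain
\[
\Delta(S)\le2\sup_{H\in\mathcal H}\bigl|\E_S[\mathbf 1_H]-\E_\D[\mathbf 1_H]\bigr|.
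\]
Items 1 and 3 of Fact~\ref{fact:standard} give both bounds.
\end{proof}

\end{document}
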